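\documentclass[12pt]{amsart}
\usepackage{a4wide,mathrsfs,amssymb}

\newcommand{\A}{\mathscr A}
\newcommand{\C}{\mathscr C}
\newcommand{\F}{\mathscr F}
\newcommand{\T}{\mathscr T}
\renewcommand{\O}{\mathscr O}
\newcommand{\oo}[1]{\O^{(#1)}}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}

\swapnumbers
\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{MainLemma}[Theorem]{Main Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Fact}[Theorem]{Fact}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Setup}[Theorem]{Setup}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Conclusion}[Theorem]{Conclusion}

\title{Counting precomplete clones above the unary functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goldstern and Shelah showed that a regular cardinal $\lambda$ with the
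coloring property $Pr(\lambda,\mu)$ carries at least $2^{2^\mu}$
precomplete clones containing all unary functions. We derive this from
one application of the $\Delta$-system lemma.

We then give a short direct proof of Shelah's theorem that
$Pr(\lambda,\lambda)$ holds when $\lambda$ is the successor of an
uncountable regular cardinal. The count $2^{2^\lambda}$ for these
cardinals thus needs only textbook set theory.

We also shorten the proof that the count is two for weakly compact
cardinals. An appendix shows that ``uncountable'' cannot be dropped:
under $\mathrm{MA}_{\aleph_1}$ the count for $\aleph_1$ is at most four.
\end{abstract}

\maketitle

\section{Introduction}

\begin{Definition}
For a set $X$, write $\oo n$ for the set of maps $X^n\to X$, and put
$\O=\bigcup_{n\ge1}\oo n$. A subset of $\O$ is a \emph{clone} if the
projections belong to it and composition does not lead out of it. A
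clone is \emph{proper} if it differs from $\O$, and \emph{precomplete}
if it is maximal among the proper clones.
\end{Definition}

An infinite set of size $\lambda$ carries $2^{2^\lambda}$ precomplete
clones (Rosenberg \cite{Ro76}). The number of those that contain
$\oo1$ is more sensitive to $\lambda$. Gavrilov \cite{Ga65} found that
it is two for $\lambda=\aleph_0$, and Davies and Rosenberg \cite{DR85}
carried one of his clones over to uncountable sets. Goldstern and
Shelah \cite{GS02} related the number to partition properties
of~$\lambda$; see also the survey \cite{GP08}. We give new proofs of
their results:
\begin{enumerate}
\item If $\lambda$ is regular, $\mu$ is infinite and $Pr(\lambda,\mu)$
holds (definition \ref{def.pr}), then the number is at least
$2^{2^\mu}$. This is the main theorem, proved in
section~\ref{sec.many}.
\item If $\lambda=\kappa^+$ with $\kappa$ regular and uncountable, then
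the number is $2^{2^\lambda}$. This case of the main theorem is
completed in section~\ref{sec.succ}.
\item If $\lambda$ is weakly compact or $\aleph_0$, then the number is
two. This companion result is proved in section~\ref{sec.wc}.
\end{enumerate}

For (1) we keep the basic idea of \cite{GS02}, which is to cut a
pairing function into pieces along a coloring. The work lies in showing
that pieces which omit a color generate a proper clone. In \cite{GS02}
this is done by rewriting terms into unary terms, through a recursion
with eight clauses and repeated thinning. We do not rewrite terms. We
confine their values to two finite sets from a $\Delta$-system.

For (2), Goldstern and Shelah quote two coloring theorems of Shelah,
\cite[III.4.8]{Sh94} and, for $\aleph_2$, \cite[1.1]{Sh97}. We prove
what is needed by one argument for all $\kappa$. It uses Todorcevic's
walks \cite{To87}, and it takes from \cite{Sh97} the labeling of walks
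by countable ordinals and the choice of labeled ordinals on both sides
of a fixed $\delta$. The aim of locating the junction of two sequences
of labels is also that of Rinot's principle $P\ell_6$, see
\cite[section 3]{RZ21}. The saving is in how the color is read off.
In \cite{Sh97} this takes a strong form of
$\omega_1\not\to[\omega_1]^2_{\omega_1}$, a coloring of finite
sequences built from it, and a coding of ordinals by subsets of
$\omega_1$. We use only injections of the countable ordinals into
$\omega$ and, in the manner of Shelah's club guessing arguments, show
that one of countably many candidates must work.

In \cite{GS02}, statement (2) is worded for all regular $\kappa$,
although the coloring theorem quoted in the appendix there assumes
$\kappa\ge\aleph_1$. The restriction is necessary: in
section~\ref{sec.app} we show that (2) fails for $\kappa=\aleph_0$
under $\mathrm{MA}_{\aleph_1}$. The proofs of (1) and (2) use nothing
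from sections \ref{sec.wc} and~\ref{sec.app}.

\begin{Notation}
From now on $X$ is an infinite regular cardinal $\lambda$. A set is
\emph{large} if it has size $\lambda$, and \emph{small} if it has size
less than $\lambda$. We fix a bijection $pr:\lambda^2\to\lambda$. The
clone generated by $\F\cup\oo1$ is denoted by $cl(\F)$.
\end{Notation}

The following fact is well known; its first part goes back to
Sierpi\'nski \cite{Si45}.

\begin{Fact}\label{fact.zorn}
Let $\C\supseteq\oo1$ be a clone. If $\C$ contains a 1-1 binary
function, then $\C=\O$. If $pr\notin\C$, then $\C$ extends to a
precomplete clone.
\end{Fact}

\begin{proof}
Nesting a 1-1 binary function gives a 1-1 function $p\in\oo n$ for each
$n$, and every member of $\oo n$ has the form $u\circ p$ with $u$ unary.
So a clone above $\oo1$ is proper iff it omits $pr$, and Zorn's lemma
applies.
\end{proof}

\begin{Definition}\label{def.pr}
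A \emph{family} is a large set of pairwise disjoint nonempty finite
subsets of $\lambda$. A symmetric function $c$ on $\lambda^2$
\emph{realizes} the color $\xi$ if every family has two distinct
members $a,b$ with $c[a\times b]=\{\xi\}$. The principle
$Pr(\lambda,\mu)$ says that some symmetric $c:\lambda^2\to\mu$ realizes
every $\xi<\mu$.
\end{Definition}

Apart from the basic properties of clubs, the proofs of (1) and (2) use
the following classical theorems (see \cite{Je03,Ku80}).

\begin{Fact}\label{fact.classical}
Let $\lambda$ be regular and uncountable, and let $\mu$ be infinite.
\begin{enumerate}
\item ($\Delta$-system lemma) For any finite sets $a_\alpha$
($\alpha<\lambda$) there are a large $T\subseteq\lambda$ and a set $r$
with $a_\alpha\cap a_\beta=r$ for all distinct $\alpha,\beta\in T$.
\item (Posp\'\i\v sil) There are $2^{2^\mu}$ ultrafilters on $\mu$.
\item (Fodor) A regressive function on a stationary subset of $\lambda$
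is constant on a stationary set.
\item (Ulam) If $\lambda$ is a successor cardinal, each stationary
subset of $\lambda$ splits into $\lambda$ stationary sets.
\end{enumerate}
\end{Fact}

\section{Clones from a coloring}\label{sec.many}

In this section $\mu$ is infinite and $c$ witnesses $Pr(\lambda,\mu)$.
By Ramsey's theorem, $\lambda$ is then uncountable.

\begin{Definition}
For $A\subseteq\mu$ let
\[
F_A(x,y,z)=
\begin{cases}
pr(x,y)&\text{if }c(x,y)\in A,\\
z&\text{otherwise.}
\end{cases}
\]
\end{Definition}

Complementary pieces give back the pairing function:
\begin{equation}\label{eq.join}
pr(x,y)=F_A\bigl(x,y,F_{\mu\setminus A}(x,y,x)\bigr).
\end{equation}

\begin{MainLemma}\label{lemma.main}
For every $\xi<\mu$ we have $pr\notin cl(\{F_A:\xi\notin A\})$.
\end{MainLemma}

Before proving the lemma we deduce the main theorem from it.

\begin{Theorem}[Goldstern and Shelah]\label{thm.many}
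If $\lambda$ is regular, $\mu$ is infinite and $Pr(\lambda,\mu)$ holds,
then at least $2^{2^\mu}$ precomplete clones on $\lambda$
contain~$\oo1$.
\end{Theorem}

\begin{proof}
For an ultrafilter $U$ on $\mu$ let $\C_U=cl(\{F_A:A\notin U\})$. A
term involves only finitely many sets $A\notin U$, and some $\xi<\mu$
lies in none of them. By the main lemma $pr\notin\C_U$, so $\C_U$
extends to a precomplete clone. If $U\ne V$, there is a set $A$ with
$A\notin U$ and $\mu\setminus A\notin V$. By \eqref{eq.join}, no proper
clone contains both $\C_U$ and $\C_V$. Hence the $2^{2^\mu}$
ultrafilters yield distinct precomplete clones.
\end{proof}

\subsection*{Proof of lemma \ref{lemma.main}}
Suppose that $pr$ is given by a term of depth $n$ in two variables,
built from unary functions and functions $F_A$ with $\xi\notin A$. Let
$\Phi$ consist of the unary functions in this term and the two
coordinates of $pr^{-1}$. For $\alpha<\lambda$ define finite sets
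\[
a^0_\alpha=\{\alpha\},\qquad
a^{k+1}_\alpha=a^k_\alpha\cup pr[a^k_\alpha\times a^k_\alpha]
\cup\bigcup_{f\in\Phi}f[a^k_\alpha].
\]
Choose a large $T$ such that the sets $a^{n+1}_\alpha$ ($\alpha\in T$)
form a $\Delta$-system with root $r$. As $r$ is finite, we may assume
that $T\cap r=\emptyset$ and that, for each $k\le n$, the set
$a^k_\alpha\cap r$ is the same for all $\alpha\in T$. Since $c$
realizes $\xi$, there are distinct $\alpha,\beta\in T$ such that $c$
has constant value $\xi$ on
$(a^{n+1}_\alpha\setminus r)\times(a^{n+1}_\beta\setminus r)$.

We claim, for $k\le n$, that the value at $(\alpha,\beta)$ of each
subterm of depth at most $k$ lies in $a^k_\alpha\cup a^k_\beta$. This
holds for the variables, and the induction step for unary functions is
clear. Consider $F_A(x,y,z)$ with $x,y,z\in a^k_\alpha\cup a^k_\beta$.
If $x$ and $y$ both lie in $a^k_\alpha$, or both in $a^k_\beta$, then
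the two possible values $pr(x,y)$ and $z$ lie in
$a^{k+1}_\alpha\cup a^{k+1}_\beta$. Otherwise one of $x,y$ lies in
$a^k_\alpha\setminus a^k_\beta$ and the other in
$a^k_\beta\setminus a^k_\alpha$. Then neither is in $r$, so
$c(x,y)=\xi\notin A$ and the value is $z$. This proves the claim.

In particular $pr(\alpha,\beta)\in a^n_\alpha\cup a^n_\beta$. Applying
the coordinates of $pr^{-1}$ we get $\beta\in a^{n+1}_\alpha$ or
$\alpha\in a^{n+1}_\beta$. So $\beta$ or $\alpha$ belongs to $r$,
contradicting $T\cap r=\emptyset$. \qed

\begin{Remark}
The function $\max$ returns one of its arguments, so it can be added to
the generators without affecting the proof. The clones in theorem
\ref{thm.many} may therefore be taken to be ``heavily binary'' in the
sense of \cite{GS02}.
\end{Remark}

\section{Successors of uncountable regulars}\label{sec.succ}

In this section $\kappa$ is regular and uncountable, and
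$\lambda=\kappa^+$.

\begin{Theorem}[Shelah]\label{thm.pr}
$Pr(\lambda,\lambda)$ holds.
\end{Theorem}

We will define countably many colorings and show that one of them works
after its colors are renamed.

\begin{Setup}
Let $S=\{\delta<\lambda:\cf\delta=\kappa\}$. Splitting $S$, choose
$g:\lambda\to\lambda$ and $h:\lambda\to\omega_1$ such that
$\{\delta\in S:g(\delta)=\xi,\ h(\delta)=i\}$ is stationary for all
$\xi<\lambda$ and $i<\omega_1$. We call $h(\gamma)$ the \emph{label} of
$\gamma$, and put $S_i=\{\delta\in S:h(\delta)=i\}$. Fix
$e:\omega_1\times\omega_1\to\omega$ such that $e(\cdot,q)$ is 1-1 on
$\{p:p<q\}$ for each $q$.

For $0<\gamma<\lambda$ fix a cofinal set $C_\gamma\subseteq\gamma$ of
order type at most $\kappa$. Given $x<y<\lambda$, define
$y=y_0>y_1>\dots>y_n=x$ by $y_{k+1}=\min(C_{y_k}\setminus x)$. The
\emph{walk} from $y$ to $x$ and its \emph{word} are
\[
W(y,x)=(y_0,\dots,y_{n-1}),\qquad
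w(y,x)=(h(y_0),\dots,h(y_{n-1})).
\]
Juxtaposition of sequences denotes concatenation.
\end{Setup}

\begin{Fact}\label{fact.walk}
If $\delta\in S$ and $\delta<y$, then $W(y,x)=W(y,\delta)\,W(\delta,x)$
for all sufficiently large $x<\delta$.
\end{Fact}

\begin{proof}
For each $\gamma$ in $W(y,\delta)$ the set $C_\gamma\cap\delta$ is a
proper initial segment of $C_\gamma$. So it has size less than $\kappa$
and is bounded in $\delta$. If $x<\delta$ lies above these finitely many
sets, then $C_\gamma\setminus x=C_\gamma\setminus\delta$ for all
these~$\gamma$.
\end{proof}

\begin{Fact}\label{fact.words}
For any uncountable set of finite words there is a word $t$ such that,
for uncountably many letters $q$, some word of the set begins
with~$tq$.
\end{Fact}

\begin{proof}
Otherwise, by induction on $k$, the words have only countably many
initial segments of length $k$, and the set is countable.
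\end{proof}

\begin{Definition}
Let $1\le l,m<\omega$, let $x<y$, and let
$W(y,x)=(y_0,\dots,y_{n-1})$. Give each position $k$ with $l\le k<n-m$
the \emph{weight}
\[
e\bigl(h(y_{k-l}),h(y_{k+m})\bigr).
\]
Put $c_{lm}(x,y)=c_{lm}(y,x)=g(y_k)$, where $k$ is the first position
of maximal weight. If there is no such position, and on the diagonal,
let $c_{lm}$ be~$0$.
\end{Definition}

\begin{Lemma}\label{lemma.color}
Every $\xi<\lambda$ is realized by some $c_{lm}$.
\end{Lemma}

\begin{proof}
Suppose not, and for each $(l,m)$ let $\A_{lm}$ be a family showing
that $c_{lm}$ does not realize $\xi$. Let $E$ be the club of all
$\gamma<\lambda$ such that every interval $(\eta,\gamma)$ with
$\eta<\gamma$ contains a member of each $\A_{lm}$. We will find
$\delta$ with $g(\delta)=\xi$ and two members of one $\A_{lm}$ such
that every walk between them has its unique maximal weight at~$\delta$.

\smallskip\noindent\emph{Step 1: the ordinal $\delta$.}
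For $\beta\in S$ choose sets $b_{lm}(\beta)\in\A_{lm}$ lying above
$\beta$. By fact \ref{fact.walk} and $\cf\beta>\omega$, there is
$\eta(\beta)<\beta$ such that
\[
W(y,x)=W(y,\beta)\,W(\beta,x)\quad\text{whenever }
y\in\bigcup_{l,m}b_{lm}(\beta)\text{ and }\eta(\beta)<x<\beta .
\]
For each $i<\omega_1$, Fodor's lemma gives an unbounded subset of $S_i$
on which $\eta$ has a constant value $\eta_i$. Since
$\omega_1<\lambda$, we can choose $\delta\in S$ with $g(\delta)=\xi$
which is above all the $\eta_i$ and is a limit point of each
$E\cap S_i$.

For $i<\omega_1$ pick $\beta_i\in S_i$ above $\delta$ with
$\eta(\beta_i)=\eta_i$. For $j<\omega_1$, use $\cf\delta>\omega$ to
find $\theta_j<\delta$ such that
\[
x>\eta_i\ \text{ and }\ W(\beta_i,x)=W(\beta_i,\delta)\,W(\delta,x)
\quad\text{whenever }i<j\text{ and }\theta_j<x<\delta .
\]
Then pick $\alpha_j\in E\cap S_j$ with $\theta_j<\alpha_j<\delta$.

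\smallskip\noindent\emph{Step 2: the numbers $l$ and $m$.}
The words $w(\beta_i,\delta)$ are distinct, since the $i$-th begins
with $i$. The words $w(\delta,\alpha_j)\,j$ are distinct as well. Apply
fact \ref{fact.words} to the former read backwards, and to the latter
read forwards. We get words $s,t$, uncountable sets
$I,J\subseteq\omega_1$, and 1-1 sequences of letters $(p_i:i\in I)$ and
$(q_j:j\in J)$ such that
\[
w(\beta_i,\delta)\text{ ends with }p_i\,s,\qquad
w(\delta,\alpha_j)\,j\text{ begins with }t\,q_j .
\]
The word $t$ is nonempty, because all the words $w(\delta,\alpha_j)$
begin with $h(\delta)$. Put $l=|s|+1$ and $m=|t|$.

\smallskip\noindent\emph{Step 3: the two members of $\A_{lm}$.}
Let $b_i=b_{lm}(\beta_i)$. As $\alpha_j\in E\cap S$, we can choose
$a_j\in\A_{lm}$ inside $(\theta_j,\alpha_j)$ such that
$W(\delta,x)=W(\delta,\alpha_j)\,W(\alpha_j,x)$ for all $x\in a_j$. If
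$i\in I$, $j\in J$, $i<j$, $y\in b_i$ and $x\in a_j$, then
\[
W(y,x)=W(y,\beta_i)\,W(\beta_i,\delta)\,W(\delta,\alpha_j)\,
W(\alpha_j,x).
\]
Since $w(\alpha_j,x)$ begins with $j$, the word of this walk has the
form
\[
w(y,x)=\underbrace{u\ p_i\ s}_{w(y,\delta)}\
\underbrace{t\ q_j\ v}_{w(\delta,x)} .
\]
By the choice of $l$ and $m$, the position of $\delta$ has weight
$e(p_i,q_j)$. The weight of an earlier position is computed from two
letters of $w(y,\delta)\,t$. As $b_i$ is finite, such weights have a
finite bound depending only on $i$. The weight of a later position is
computed from two letters of $s\,w(\delta,x)$, so it has a finite bound
depending only on $j$. Passing to uncountable subsets of $I$ and $J$,
we may assume that one number $N$ serves as all these bounds.

Take a countably infinite $I_0\subseteq I$, and then $j\in J$ with
$j>i$ and $q_j>p_i$ for all $i\in I_0$. The numbers $e(p_i,q_j)$ for
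$i\in I_0$ are distinct, so one of them exceeds $N$. For this $i$,
every walk from $b_i$ to $a_j$ has its unique maximal weight at
$\delta$. Thus $c_{lm}[a_j\times b_i]=\{\xi\}$, contrary to the choice
of~$\A_{lm}$.
\end{proof}

\subsection*{Proof of theorem \ref{thm.pr}}
By lemma \ref{lemma.color}, one of the countably many $c_{lm}$ realizes
a large set of colors. Compose it with a function $\lambda\to\lambda$
that maps this set onto $\lambda$. \qed

\begin{Conclusion}\label{concl}
If $\lambda$ is the successor of an uncountable regular cardinal, then
exactly $2^{2^\lambda}$ precomplete clones on $\lambda$ contain~$\oo1$.
\end{Conclusion}

\begin{proof}
Theorems \ref{thm.many} and \ref{thm.pr} give this many, and $\O$ has
only $2^{2^\lambda}$ subsets.
\end{proof}

\section{Weakly compact cardinals}\label{sec.wc}

Suppose that $\lambda$ is weakly compact or $\aleph_0$. Then $\lambda$
is regular, and every coloring of the $n$-element subsets of a large
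set by finitely many colors has a large homogeneous set
(Ramsey's theorem and \cite[7.8]{Ka03}).

\begin{Definition}\label{def.r}
For $R\subseteq\lambda^I$, where $I$ is any index set, $\Pol R$ is the
clone of all $g\in\O$ such that the pointwise composite
$g(f_1,\dots,f_n)$ is in $R$ whenever $f_1,\dots,f_n\in R$.

A function is \emph{unary on} $Z\subseteq\lambda^2$ if, for some
$u\in\oo1$, it agrees on $Z$ with $(x,y)\mapsto u(x)$ or with
$(x,y)\mapsto u(y)$. Put $\nabla_T=\{(x,y)\in T^2:x<y\}$.
\begin{enumerate}
\item $R_1$ consists of the pairs $(u,v)$ of unary functions at least
one of which has small range. (Here $I$ is two copies of $\lambda$.)
\item $R_2$ consists of the $f\in\oo2$ such that every large
$S\subseteq\lambda$ has a large subset $T$ with $f$ unary
on~$\nabla_T$.
\item $pr_\nabla(x,y)$ is $pr(x,y)+1$ if $x<y$, and $0$ otherwise.
\end{enumerate}
\end{Definition}

The two relations are modeled on the ``almost unary'' and ``densely
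unary'' functions discussed in \cite{GP08}.

\begin{Theorem}[Gavrilov; Goldstern and Shelah]\label{thm.wc}
If $\lambda$ is weakly compact or $\aleph_0$, then exactly two
precomplete clones contain $\oo1$, namely $\Pol R_1$ and $\Pol R_2$.
\end{Theorem}

We need two lemmas about a clone $\C\supseteq\oo1$. The first uses the
argument behind the canonical Ramsey theorem \cite{ER50}. The second
adapts an argument of \cite{DR85}, and holds for every
regular~$\lambda$.

\begin{Lemma}\label{lemma.r2}
If $\C\not\subseteq\Pol R_2$, then $pr_\nabla\in\C$.
\end{Lemma}

\begin{proof}
Take $g\in\C$, $f_1,\dots,f_n\in R_2$ and a large $S$ such that
$g(f_1,\dots,f_n)$ is not unary on $\nabla_T$ for any large
$T\subseteq S$. Shrink $S$ until each $f_k$ is unary on $\nabla_S$.
Then $g(f_1,\dots,f_n)$ agrees on $\nabla_S$ with some $f\in\C$.

Color each increasing quadruple $(z_1,\dots,z_4)$ from $S$ by the set
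of all $(i,j,k,l)$ with $f(z_i,z_j)=f(z_k,z_l)$. Substitute the
increasing enumeration of a large homogeneous set into both variables
of $f$. The resulting member of $\C$, still called $f$, is not unary on
$\nabla_\lambda$, and the truth of $f(\alpha,\beta)=f(\gamma,\delta)$
depends only on the order pattern of $(\alpha,\beta,\gamma,\delta)$.
Hence
\begin{equation}\label{eq.dep}
f(\alpha,\beta)\ne f(\alpha,\gamma)\ \text{ and }\
f(\alpha,\gamma)\ne f(\beta,\gamma)
\quad\text{for all }\alpha<\beta<\gamma,
\end{equation}
since one equality of either kind would make $f$ unary
on~$\nabla_\lambda$.

Let $F(x,y)=f(4x+2,4y)$, in ordinal arithmetic. Suppose that $x<y$ and
$F(x,y)=F(x',y')$. If $x\ne x'$, adding $1$ to the first entry of
$(4x+2,4y,4x'+2,4y')$ preserves its order pattern. So
$f(4x+3,4y)=f(4x+2,4y)$, against \eqref{eq.dep}. If $y\ne y'$, adding
$1$ to the second entry contradicts \eqref{eq.dep} in the same way.
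Thus each value that $F$ takes on $\nabla_\lambda$ is taken at only one
point of $\lambda^2$, and $pr_\nabla=u\circ F$ for some unary~$u$.
\end{proof}

\begin{Lemma}\label{lemma.r1}
If $\C\not\subseteq\Pol R_1$ and $pr_\nabla\in\C$, then $\C=\O$.
\end{Lemma}

\begin{proof}
Take $g\in\C$ and pairs $(u_k,v_k)\in R_1$ such that
$u=g(u_1,\dots,u_n)$ and $v=g(v_1,\dots,v_n)$ both have large range. By
regularity there is a large set on which $u$ is 1-1 and all the $u_k$
of small range are constant. Choose such a set for $v$ too, and shrink
the two sets so that their images under $u$ and $v$ are disjoint and
still large. After composing with enumerations of these sets, $u$ and
$v$ are 1-1 with disjoint ranges, and for each $k$ one of $u_k,v_k$ is
constant. Let
\[
h_k(x,y)=
\begin{cases}
u_k(pr(x,y))&\text{if }x<y,\\
v_k(pr(x,y))&\text{if }x\ge y.
\end{cases}
\]
This is a function of $pr_\nabla(x,y)$ if $v_k$ is constant, and of
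$pr_\nabla(y,x+1)$ if $u_k$ is constant. So $\C$ contains each $h_k$,
and hence the 1-1 function $g(h_1,\dots,h_n)$.
\end{proof}

\subsection*{Proof of theorem \ref{thm.wc}}
Both clones contain $\oo1$, and by the lemmas every proper clone above
$\oo1$ is contained in one of them. It remains to see that they are
incomparable. We have $pr_\nabla\in\Pol R_1$, since
$pr_\nabla(u_1,u_2)$ has small range whenever $u_2$ does. Applying
$pr_\nabla$ to the projections shows that $pr_\nabla\notin\Pol R_2$. We
have $\max\in\Pol R_2$, since any large set has a large subset $T$ such
that $\max(f_1,f_2)$ agrees on $\nabla_T$ with $f_1$ or with $f_2$. The
pairs $(\mathrm{id},0)$ and $(0,\mathrm{id})$ show that
$\max\notin\Pol R_1$. \qed

\section{Appendix: the first uncountable cardinal}\label{sec.app}

Here $\lambda=\omega_1$, and we assume Martin's axiom
$\mathrm{MA}_{\aleph_1}$, which is consistent relative to ZFC
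\cite{Ku80}. The next theorem shows that conclusion \ref{concl} cannot
be extended to $\aleph_1$.

\begin{Theorem}\label{thm.ma}
Under $\mathrm{MA}_{\aleph_1}$, at most four precomplete clones on
$\omega_1$ contain~$\oo1$.
\end{Theorem}

We quote two facts. Under $\mathrm{MA}_{\aleph_1}$, every
$\omega_1$-sequence of infinite subsets of $\omega$ that decreases
modulo finite sets has an infinite pseudo-intersection
\cite[II.2]{Ku80}. And Todorcevic \cite[chapter 3]{To07} gives a
symmetric $\rho:\omega_1\times\omega_1\to\omega$, zero on the diagonal,
such that the sets $P_n(y)=\{z\le y:\rho(z,y)\le n\}$ are finite and
$P_n(x)=P_n(y)\cap(x+1)$ whenever $x\in P_n(y)$.

\begin{Definition}
A \emph{rectangle} is a set $A\times B$ with $A\subseteq\omega$
infinite and $B\subseteq\omega_1$ uncountable. Let $R_3$ consist of the
$f:\omega\times\omega_1\to\omega_1$ such that every rectangle has a
subrectangle on which $f$ is unary. Define $R_4$ likewise, with ``is
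unary or has countable range''.

Call $f\in\oo n$ \emph{tame} if for all finite sets
$a_\alpha\subseteq\omega_1$ ($\alpha<\omega_1$) there are finite sets
$B_i,u_i\subseteq\omega_1$ ($i<\omega_1$), with the $B_i$ pairwise
disjoint, such that for all $i\ne j$
\[
f[(a_\alpha\cup a_\beta)^n]\subseteq u_i\cup u_j
\quad\text{for some }(\alpha,\beta)\in B_i\times B_j .
\]
Let $\T$ be the clone generated by the tame functions.
\end{Definition}

\begin{Lemma}\label{lemma.proper}
None of $\Pol R_1$, $\Pol R_3$, $\Pol R_4$, $\T$ contains $pr$.
\end{Lemma}

\begin{proof}
Only $\T$ needs an argument. Given a binary term built from tame
functions, we find finite sets $K_i,a_i$ ($i<\omega_1$), with the $K_i$
pairwise disjoint, such that for $i\ne j$ there is a point of
$K_i\times K_j$ at which all subterms take values in $a_i\cup a_j$. For
the two variables take $K_i=a_i=\{i\}$. Add the other subterms one at a
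time, in order of depth. At each step apply tameness of the outermost
function to the current sets $a_\alpha$, and replace $K_i$ and $a_i$ by
$\bigcup_{\alpha\in B_i}K_\alpha$ and
$u_i\cup\bigcup_{\alpha\in B_i}a_\alpha$.

Infinitely many of the final sets $a_i$ have the same size $m$. Take
$m+2$ of them. If the term were 1-1, their union would have at least
$(m+2)(m+1)$ elements, which is impossible.
\end{proof}

\begin{Lemma}\label{lemma.sections}
Suppose that $f$ is not unary on any subrectangle of a given rectangle.
Then on some subrectangle the sections $f(\cdot,y)$ are strictly
increasing, and any two of them agree only finitely often.
\end{Lemma}

\begin{proof}
By shrinking the first side we can make any one section constant or
strictly increasing, and make any two sections agree everywhere or
nowhere. Meet these $\aleph_1$ demands one after another, taking
pseudo-intersections at limit stages and at the end. On the final set
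each demand holds from some point on. If uncountably many sections were
eventually constant, or eventually equal to a fixed section, then this
would happen from the same point on for uncountably many, and $f$ would
be unary on a subrectangle. So we can select uncountably many sections
which are pairwise eventually different and increase from the same
point on.
\end{proof}

In the next two lemmas $\C\supseteq\oo1$ is a clone.

\begin{Lemma}\label{lemma.p}
If $\C$ is contained in neither $\Pol R_3$ nor $\Pol R_4$, then some
member of $\C$ is 1-1 on $\omega\times\omega_1$.
\end{Lemma}

\begin{proof}
As at the start of lemma \ref{lemma.r2}, $\C\not\subseteq\Pol R_3$
gives a member of $\C$ that satisfies the hypothesis of lemma
\ref{lemma.sections}. Substituting enumerations of the sides of the
resulting subrectangle, we get $F\in\C$ for which the conclusion of
that lemma holds on $\omega\times\omega_1$.

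We claim that a function $s$ with countable range on a rectangle
$A\times B$ agrees with a member of $\C$ on a subrectangle. Consider
triples $(a,t,Y)$, where $a\subseteq A$ and $Y\subseteq B$ are finite
and $t$ is a finite partial function from $\omega_1$ to $s[A\times B]$.
An extension $(a',t',Y')$ must include $(a,t,Y)$ coordinatewise and
satisfy $t'(F(n,y))=s(n,y)$ for $n\in a'\setminus a$ and $y\in Y$.
Triples with the same $a$ and compatible $t$ are compatible, so the
order is ccc by the $\Delta$-system lemma. Any $y\in B$ can be added to
$Y$. Any sufficiently large $n\in A$ can be added to $a$, since the
values $F(n,y)$ for $y\in Y$ are then distinct and outside $\dom t$.
Martin's axiom gives an infinite $A'\subseteq A$ and $t\in\oo1$ such
that, for each $y\in B$, we have $t(F(n,y))=s(n,y)$ for all but finitely
many $n\in A'$. Uncountably many $y$ have the same exceptional set,
which proves the claim.

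By the claim, any member of $R_4$ agrees with a member of $\C$ on some
subrectangle of any given rectangle. So $\C\not\subseteq\Pol R_4$ gives
$f\in\C$ and a rectangle such that, on each subrectangle, $f$ is not
unary and has uncountable range. By lemma \ref{lemma.sections} we may
assume that the sections increase strictly. Their suprema are unbounded
in $\omega_1$, so we can choose sections with suprema $\sigma_i$
($i<\omega_1$) satisfying $\sigma_i>\sup_{j<i}\sigma_j$. The $i$-th
section exceeds $\sup_{j<i}\sigma_j$ from some point on, and this point
is the same for uncountably many $i$. Thus $f$ is 1-1 on a rectangle,
and we substitute enumerations of its sides.
\end{proof}

\begin{Lemma}\label{lemma.wild}
If $\C\not\subseteq\T$ and some member of $\C$ is 1-1 on
$\omega\times\omega_1$, then $pr_\nabla\in\C$.
\end{Lemma}

\begin{proof}
As in fact \ref{fact.zorn}, every function
$\omega^k\times\omega_1\to\omega_1$ extends to a member of $\C$. Take an
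$n$-ary $f\in\C$ that is not tame, with witness
$(a_\alpha:\alpha<\omega_1)$. An uncountable subsequence is again a
witness, so we may assume that the $a_\alpha$ have equal size. Then the
elements of $G(\alpha,\beta)=f[(a_\alpha\cup a_\beta)^n]$ are listed by
finitely many binary functions from~$\C$.

Consider pairs $(B,h)$, ordered by coordinatewise inclusion, where
$B\subseteq\omega_1$ is finite, $h$ is a finite partial function from
$\omega_1$ to $\omega$, and for all distinct $\alpha,\beta\in B$ the
function $h$ takes a value $\ge\rho(\alpha,\beta)$ somewhere on
$G(\alpha,\beta)$. To see that this order is ccc, let $(B_i,h_i)$
($i<\omega_1$) be conditions. We may assume that the $B_i$ form a
$\Delta$-system with root $r$ and that the $h_i$ are pairwise
compatible. The failure of tameness gives $i\ne j$ such that
$G(\alpha,\beta)\not\subseteq\dom h_i\cup\dom h_j$ for all
$\alpha\in B_i\setminus r$ and $\beta\in B_j\setminus r$. Extending
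$h_i\cup h_j$ by sufficiently big values yields a common extension.

Below some condition, all the sets $\{(B,h):B\not\subseteq\gamma\}$ for
$\gamma<\omega_1$ are dense. (Otherwise a countable maximal antichain
would give one bound for all first coordinates, whereas every
$(\{\alpha\},\emptyset)$ is a condition.) So Martin's axiom gives an
uncountable $B$ and $h:\omega_1\to\omega$ such that
\[
d(x,y):=\max h[G(x,y)]\ge\rho(x,y)\quad\text{for all }x,y\in B.
\]
The three numbers $d=d(x,y)$, $|P_d(x)|$ and $|P_d(y)|$ are computed
from $(x,y)$ by members of $\C$. For $x,y\in B$ we have $x<y$ iff
$|P_d(x)|<|P_d(y)|$, and in that case $x$ is the $|P_d(x)|$-th element
of $P_d(y)$. Let $\iota$ enumerate $B$ increasingly. Then
$pr_\nabla(x,y)$ is determined by $y$ and the three numbers for the
pair $(\iota(x),\iota(y))$. Hence $pr_\nabla\in\C$.
\end{proof}

\subsection*{Proof of theorem \ref{thm.ma}}
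By lemmas \ref{lemma.p}, \ref{lemma.wild} and \ref{lemma.r1}, every
proper clone above $\oo1$ is contained in one of the four proper clones
of lemma \ref{lemma.proper}. If it is precomplete, it equals that
clone. \qed

\begin{thebibliography}{99}

\bibitem{DR85}
R.~O. Davies and I.~G. Rosenberg, \emph{Precomplete classes of
operations on an uncountable set}, Colloq. Math. 50 (1985), 1--12.

\bibitem{ER50}
P.~Erd\H os and R.~Rado, \emph{A combinatorial theorem}, J. London
Math. Soc. 25 (1950), 249--255.

\bibitem{Ga65}
G.~P. Gavrilov, \emph{On functional completeness in countable-valued
logic} (Russian), Problemy Kibernet. 15 (1965), 5--64.

\bibitem{GP08}
M.~Goldstern and M.~Pinsker, \emph{A survey of clones on infinite
sets}, Algebra Universalis 59 (2008), 365--403. arXiv:math/0701030.

\bibitem{GS02}
M.~Goldstern and S.~Shelah, \emph{Clones on regular cardinals}, Fund.
Math. 173 (2002), 1--20. Our comments refer to the version
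arXiv:math/0005273.

\bibitem{Je03}
T.~Jech, \emph{Set Theory}, third millennium edition, Springer, 2003.

\bibitem{Ka03}
A.~Kanamori, \emph{The Higher Infinite}, second edition, Springer,
2003.

\bibitem{Ku80}
K.~Kunen, \emph{Set Theory: An Introduction to Independence Proofs},
North-Holland, 1980.

\bibitem{RZ21}
A.~Rinot and J.~Zhang, \emph{Transformations of the transfinite plane},
Forum Math. Sigma 9 (2021), e16. arXiv:2003.07582.

\bibitem{Ro76}
I.~G. Rosenberg, \emph{The set of maximal closed classes of operations
on an infinite set $A$ has cardinality $2^{2^{|A|}}$}, Arch. Math.
(Basel) 27 (1976), 561--568.

\bibitem{Sh94}
S.~Shelah, \emph{Cardinal Arithmetic}, Oxford Logic Guides 29, Oxford
University Press, 1994.

\bibitem{Sh97}
S.~Shelah, \emph{Colouring and non-productivity of $\aleph_2$-c.c.},
Ann. Pure Appl. Logic 84 (1997), 153--174. arXiv:math/9609218.

\bibitem{Si45}
W.~Sierpi\'nski, \emph{Sur les fonctions de plusieurs variables}, Fund.
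Math. 33 (1945), 169--173.

\bibitem{To87}
S.~Todorcevic, \emph{Partitioning pairs of countable ordinals}, Acta
Math. 159 (1987), 261--294.

\bibitem{To07}
S.~Todorcevic, \emph{Walks on Ordinals and Their Characteristics},
Progress in Mathematics 263, Birkh\"auser, 2007.

\end{thebibliography}

\end{document}
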